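\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}

\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trace}{Trace}

\begin{document}

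\title[Minkowski's bound for function fields]{A power saving over Minkowski's bound for relative class groups of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a curve of genus $g$ over $\FF_q$, every vector bundle of rank $2$ has a rational line subbundle with Segre invariant at most $2g$; this is Minkowski's convex body theorem. We improve the bound to $(27/14 + O(1/\log q))g + O(1)$ for all curves except certain covers of degree at most $6$; some exception is necessary. For large fixed $q$, this saves a power of the discriminant in the rank $2$ Hermite constant of a function field and in Minkowski's bound for the relative class group of each of its quadratic extensions. The main tool is a lower bound for the weights of the constant sheaf on a singular variety of divisors.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{relative class group} of a finite extension $F'/F$ of function fields (of curves over finite fields) is the cokernel of $\Pic(F) \to \Pic(F')$. Up to an elementary factor its order is the relative class number, and the extensions for which that number is $1$ were determined by Kedlaya \cite{ked1, ked2, ked3}. The order of the group can be read off from zeta functions. A finer question is how large an effective divisor is needed to represent a given class, and the classical answer is Minkowski's bound. In this paper, we improve that bound by a power of the discriminant for quadratic extensions over any sufficiently large fixed finite field. We do this by improving Minkowski's theorem itself for all lattices of rank $2$.

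We first fix some notation. Let $C$ be a smooth, projective, geometrically connected curve of genus $g$ over $k = \FF_q$, with function field $F$ and canonical bundle $K$. For a vector bundle $E$ of rank $2$ on $C$, its \emph{Segre invariant} is
\[
s(E) = \min_N \,(\deg E - 2 \deg N),
\]
where $N$ runs over line subbundles of $E$ \emph{defined over $k$}. Let $s_F$ be the maximum of $s(E)$ over all $E$; up to normalization, this is the logarithm of the rank $2$ Hermite constant of $F$, studied by Hurlburt--Thunder \cite{hurlburt-thunder}. Since $C$ has a divisor of degree $1$, we may twist $E$ to have degree $2g-1$ or $2g$. It then has a section by Riemann--Roch, and we obtain \emph{Minkowski's bound}
\[
s_F \leq 2g.
\]

For comparison, Nagata \cite{nagata} proved the bound $g$ over an algebraically closed field. His subbundles need not descend to $k$, and Blache--Hallouin \cite{blache-hallouin} point out how little is known about the invariant over a finite field. We are not aware of any published bound of the form $(2-\epsilon)g$ for fixed $q$ and large $g$. In the neighboring problem of gonality, Faber--Grantham--Howe \cite{fgh} lowered the Riemann--Roch bound from $g+1$ to $g$.

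We say that $F$ is \emph{exceptional} if $F\kbar$ has a subfield over $\kbar$ of some index $\nu \in \{2,\dots,6\}$ and genus less than $g/\nu^2$. For example, $F$ is not exceptional if $C_{\kbar}$ has simple Jacobian and gonality at least $7$. By the Castelnuovo--Severi inequality \cite[Theorem~3.11.3]{stichtenoth}, it is also not exceptional if it has prime degree $n \geq 7$ over $k(T)$ and $g \geq 10n$. Our main result is the following; see \S\ref{sec:singular} for the proof.

\begin{theorem} \label{T:main}
There is an absolute constant $c$ such that if $F$ is not exceptional, then
\[
s_F \leq \left( \frac{27}{14} + \frac{c}{\log q} \right) g + c.
\]
\end{theorem}

Recall that $E$ is \emph{very stable} if there is no nonzero nilpotent map $E \to E \otimes K$ over $\kbar$. For such bundles we recover Nagata's bound up to a small error. We also show that Theorem~\ref{T:main} fails without some hypothesis on $F$; see \S\ref{sec:singular} and \S\ref{sec:class groups} for the proofs.

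\begin{theorem} \label{T:complements}
There is an absolute constant $c$ such that the following hold for every $F$.
\begin{enumerate}
\item[(a)] If $E$ is very stable, then $s(E) \leq (1 + c/\log q)g + c$.
\item[(b)] We have $s_F \geq (1 - c/\log q)g - c$.
\item[(c)] If $C$ is hyperelliptic, then $s_F \geq 2g - c \log g$.
\end{enumerate}
\end{theorem}

By pushing forward line bundles, we obtain the following corollary.

\begin{cor} \label{C:class groups}
Suppose that $F$ is not exceptional. Let $F'/F$ be a separable quadratic extension, constant or geometric, whose discriminant has degree $2\delta$. Then every element of the relative class group of $F'/F$ is represented by an effective divisor whose norm to $F$ has degree at most
\[
\delta + \left( \frac{27}{14} + \frac{c}{\log q} \right) g + c.
\]
\end{cor}

Here Minkowski's bound is $\delta + 2g$. In terms of the absolute discriminant $D_F = q^{2g-2}$, we save a factor of $D_F^{1/28 - \epsilon}$ in the norm once $q$ and $g$ are large in terms of $\epsilon$, uniformly in $F'$.

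The proof of Theorem~\ref{T:main} runs as follows. As in \cite{lange-narasimhan}, we write $E$ as an extension of line bundles and detect its subbundles using divisors. This leads to a hyperplane section $Y$ of a smooth projective variety. If $s(E)$ is large, then $\#Y(k)$ can be computed exactly, and it falls slightly short of the value predicted by the Lefschetz theorem. We want to rule out this shortfall using Deligne's bounds.

The usual estimates \cite{hooley, ghorpade-lachaud} have an error term governed by the dimension of the singular locus; see \cite{sawin-short, sawin-sup} for their use over a fixed large finite field. For our $Y$, singular points come from nilpotent maps $E \to E \otimes K$, and there can be so many of them that these estimates return only Minkowski's bound. However, \emph{none of the singular points is rational}. We may therefore apply the trace formula to the dual of a quotient of the constant sheaf, in which the constituents of very low weight have been discarded. To control what is discarded, we bound the weights of the constant sheaf on $Y$ from below in terms of special divisors on $C$ (Theorem~\ref{T:weights}). This is the main new ingredient. Castelnuovo's genus bound then shows that the discarded part has small support. We bound the relevant Betti numbers by a specialization argument modeled on that of Wan--Zhang \cite{wan-zhang}.

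Theorem~\ref{T:main} falls short of what we expect in two ways. The constant $27/14$ is surely not optimal, and the result is vacuous unless $q$ exceeds an absolute constant, which we have not computed. In particular, we prove nothing new over $\FF_2$, the critical field in \cite{ked1}. Theorem~\ref{T:complements} suggests the following.

\begin{conj}
For fixed $q$ and nonexceptional $F$, we have $s_F \leq (1+o(1))g$ as $g \to \infty$.
\end{conj}

All implied constants below are absolute. We write $\PP(V)$ for the space of lines in $V$ and $C^{(d)}$ for the $d$-th symmetric power of $C$. We put $\Lambda = \overline{\QQ}_\ell$ for a prime $\ell \nmid q$; cohomology is taken over $\kbar$, and $\Frob$ is the geometric Frobenius.

\section{Special divisors}

In this section we work over $\kbar$ and assume that $F$ is not exceptional. We use Castelnuovo's bound, which holds in every characteristic \cite[\S 2]{rathmann}: a nondegenerate integral curve of degree $\delta$ in $\PP^r$, with $r \geq 2$, has geometric genus at most
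\[
\sum_{i \geq 1} \max\{\delta - 1 - i(r-1), 0\}.
\]

\begin{lemma} \label{L:castelnuovo}
Let $\delta$ be a real number and let $Q$ be a line bundle of degree at most $\delta$.
\begin{enumerate}
\item[(a)] If $0 < \delta \leq g/3$, then $h^0(Q) \leq \delta/7 + 2$.
\item[(b)] If $g/2 \leq \delta \leq g$, then $h^0(Q) \leq \delta/2 - 3g/20 + 2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $u = \delta/7$ in case (a) and $u = \delta/2 - 3g/20$ in case (b), so that $0 < \delta \leq 7u$. Put $\Sigma = \sum_{i \geq 1} \max\{\delta - iu, 0\}$. In case (a), $\Sigma = 3\delta \leq g$. In case (b), $\Sigma$ is a convex function of $\delta$ with values $g$ and $19g/20$ at the endpoints, so again $\Sigma \leq g$.

Suppose that $h^0(Q) = r+1 > u+2$. Let $\nu$ and $g'$ be the index and genus of the subfield generated by ratios of sections of $Q$. The image of $C$ in $\PP^r$ has degree at most $\delta/\nu$ and at least $r$; since $r > u$, we have $\nu \leq 6$ and $\delta - \nu u > 0$. By Castelnuovo's bound,
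\[
\nu^2 g' < \nu \sum_{i \geq 1} \max\{\delta - i \nu u, 0\} \leq \Sigma \leq g.
\]
This is absurd if $\nu = 1$, and otherwise makes $F$ exceptional.
\end{proof}

\begin{cor} \label{C:clifford}
\begin{enumerate}
\item[(a)] If $Q$ is a line bundle with $g/6 \leq \deg Q \leq 2g-2-g/6$, then $h^0(Q) + h^1(Q) \leq 37g/42 + 3$.
\item[(b)] If $E'$ is a semistable bundle of rank $2$ and degree at most $2g-2$, then $h^0(E') \leq 7g/10 + 5$.
\end{enumerate}
\end{cor}
\begin{proof}
For (a), by Serre duality we may assume that $\delta = \deg Q \leq g-1$. We have $h^0(Q) + h^1(Q) = 2h^0(Q) + g - 1 - \delta$. For $\delta$ in $[g/6, g/3]$, $[g/3,g/2]$, $[g/2,g]$, Lemma~\ref{L:castelnuovo} bounds this respectively by
\[
37g/42 + 3, \qquad 13g/15 + 3, \qquad 7g/10 + 3.
\]

For (b), by Nagata's theorem $E'$ has a line subbundle $A$ whose quotient $A'$ satisfies $\deg A' - \deg A \leq g$. By semistability, $a = \max\{\deg A, g/2\}$ is at most $g$; moreover $\deg A' \leq 2g - a$. Embed $A'$ in a line bundle $A''$ of degree $\lfloor 2g-a \rfloor$. Applying Lemma~\ref{L:castelnuovo}(b) with $\delta = a$ to both $A$ and $K \otimes A''^{-1}$, we get
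\[
h^0(A) \leq \frac{a}{2} - \frac{3g}{20} + 2, \qquad h^0(A'') \leq g - \frac{a}{2} - \frac{3g}{20} + 3.
\]
Adding these proves the claim.
\end{proof}

\section{Weights of the constant sheaf}

In this section $C$ is arbitrary. Let $L$ be a line bundle on $C$, let $V \subseteq H^0(L)$ be a subspace of dimension $n+1 \geq 1$, and let $0 < d \leq \deg L$. Define
\[
Y = Y(V,d) = \{(D, [\omega]) \in C^{(d)} \times \PP(V) : \omega|_D = 0\}.
\]
This is the zero scheme of a section of a vector bundle of rank $d$, and it is finite over $\PP(V)$. It is therefore a local complete intersection of pure dimension $n$, and $\Lambda[n]$ is a perverse sheaf on it \cite[III.6.5]{kiehl-weissauer}. For a geometric point $y = (D,[\omega])$, put
\[
G_y = \gcd(D, \divi \omega - D), \qquad e(y) = \dim \operatorname{coker}\bigl(V \to H^0(L|_{2G_y})\bigr).
\]
Note that $2G_y \leq \divi \omega$.

\begin{lemma} \label{L:singular}
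The scheme $Y$ is smooth at $y$ if and only if $V \to H^0(L|_{G_y})$ is surjective.
\end{lemma}
\begin{proof}
The derivative of the defining section is a map $H^0(\calO(D)|_D) \oplus V \to H^0(L|_D)$. On $V$ it is restriction. On the first summand it is, up to sign, multiplication by $\omega \in H^0(L(-D))$, whose image consists of the sections vanishing on $G_y$.
\end{proof}

We use the following facts about mixed complexes \cite[5.1.14, 5.3.5, 5.4.1]{bbd}. Having weights $\geq w$ is preserved by proper pushforward, smooth pullback, extensions, and direct summands. It can be checked on a smooth cover and after a finite extension of $k$. A mixed perverse sheaf has a weight filtration, and a complex has weights $\geq w$ if and only if its $i$-th perverse cohomology has weights $\geq w+i$ for all $i$. Hence the points near which a complex fails to have weights $\geq w$ form a closed set, namely the union of the supports of the offending constituents.

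On a smooth variety $\Lambda$ is pure of weight $0$, but on a singular variety of dimension $n$ its weights can be as low as $-n$. The following result limits this loss on $Y$.

\begin{theorem} \label{T:weights}
For every geometric point $y$ of $Y$, the sheaf $\Lambda$ has weights $\geq -e(y)$ on a neighborhood of $y$.
\end{theorem}

We will reduce this to the following standard fact.

\begin{lemma} \label{L:boundary}
Let $\iota: \AAA^e \to S$ be an open immersion into an integral projective variety. Then $\iota_! \Lambda$ has weights $\geq -e$.
\end{lemma}
\begin{proof}
After extending $k$, there is an alteration $f: S' \to S$ with $S'$ smooth and projective, such that the complement of $U' = f^{-1}(\AAA^e)$ is a strict normal crossings divisor \cite{dejong}. Write $\iota': U' \to S'$. Since $U'$ and $\AAA^e$ are smooth, the trace map makes $\iota_! \Lambda$ a direct summand of $Rf_* \iota'_! \Lambda$. Now $\iota'_! \Lambda$ has a resolution whose term in degree $i \in \{0,\dots,e\}$ is the sum of the constant sheaves on the $i$-fold intersections of boundary components. It is thus an iterated extension of complexes which are pure of weights $0, -1, \dots, -e$.
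\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:weights}]
Write $y = (D,[\omega])$, $G = G_y$, $a = \deg G$, $e = e(y)$. We may assume that $a > 0$, by Lemma~\ref{L:singular}, and that $y$ and the zeros of $\omega$ are rational.

We first reduce to the case $D = G$. Over the henselization of $\PP(V)$ at $[\omega]$, the universal divisor is a disjoint union of divisors $Z_P$ indexed by the zeros $P$ of $\omega$. The henselization of $Y$ at $y$ parametrizes tuples of subdivisors $D_P \leq Z_P$ of prescribed degrees. Replacing $D_P$ by $Z_P - D_P$ whenever this lowers the degree identifies it with the henselization of $Y(V,a)$ at $(G,[\omega])$. It therefore suffices to find a neighborhood $X$ of $G$ in $C^{(a)}$ such that $\Lambda$ has weights $\geq -e$ on
\[
\widetilde{Y} = \{(D, \omega) \in X \times V : \omega|_D = 0\};
\]
from now on $D$ and $\omega$ are variables.

We next apply the Fourier transform. Choose an affine open $C^\circ \supset G$ on which $L$ is trivial, and a subspace $W \subset H^0(C^\circ, L)$ of dimension $e$ such that
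\begin{equation} \label{eq:surjective}
V' = V \oplus W \to H^0(L|_{2G}) \quad \text{is surjective.}
\end{equation}
Take $X$ to be connected and so small that every $D \in X$ lies in $C^\circ$ and $V' \to H^0(L|_D)$ is surjective. The kernels of these maps form a vector bundle $\calK$ on $X$, say of rank $r$, and $\widetilde{Y}$ is the kernel of the projection $\calK \to X \times W$. Let
\[
\gamma: X \times W^\vee \to \calK^\vee
\]
be the transpose of this projection. By orthogonality of characters, the Fourier transform over $X$ of $R\gamma_! \Lambda$ is $\Lambda_{\widetilde{Y}}[r-2e](-e)$. The Fourier transform is exact for the perverse $t$-structure and raises weights by $r$ \cite[\S 2]{katz-laumon}. It is thus enough to show that $R\gamma_! \Lambda$ has weights $\geq -e$ after shrinking $X$. The locus where this fails is closed and stable under scaling, so we need only show that it misses the point $(G,0) \in \calK^\vee$.

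Let $\Gamma \subset \calK^\vee \times W^\vee$ be the image of $X \times W^\vee$ under $\gamma$ and the second projection; it is a closed subscheme isomorphic to $X \times W^\vee$. By Raynaud--Gruson flattening \cite[Th\'eor\`eme~5.2.2]{raynaud-gruson}, there is a projective compactification $\iota: W^\vee \to S$ such that the closure $\overline{\Gamma}$ of $\Gamma$ in $\calK^\vee \times S$ is flat over $S$. Write
\[
\alpha: \overline{\Gamma} \to \calK^\vee, \qquad \beta: \overline{\Gamma} \to S
\]
for the projections. Then $\alpha$ is proper and $R\gamma_! \Lambda = R\alpha_* \beta^* \iota_! \Lambda$. By Lemma~\ref{L:boundary}, it remains to prove that $\beta$ is smooth at every $\kbar$-point $z$ of $\alpha^{-1}(G,0)$.

Put $R = \kbar[[\tau]]$, and choose a map $\Spec R \to \overline{\Gamma}$ sending the closed point to $z$ and the generic point into $\Gamma$. It gives a divisor $D_0 \in X(R)$ reducing to $G$, and a functional $\lambda \in W^\vee \otimes \Frac R$, which we extend to $V'$ by zero on $V$. By flatness, $\overline{\Gamma} \times_S \Spec R$ is the closure in $\calK^\vee_R$ of the graph of the section $D \mapsto \lambda|_{\calK_D}$ over $\Frac R$. It is enough to show that this closure is smooth over $R$ above a neighborhood of the closed point $G$ of $X_R$.

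By construction, $\lambda$ takes values in $R$ on $\calK_{D_0}$, which is a direct summand of $V' \otimes R$. Subtracting an $R$-valued functional on $V'$ from $\lambda$ only translates the graph by a section of $\calK^\vee_R$. We may thus assume that $\lambda$ kills $\calK_{D_0}$, that is, $\lambda$ factors through $H^0(L|_{D_0})$. Its restriction to $\calK_D$ then factors through
\[
\calK_D \to \calN_D = H^0(L(-D)|_{D_0}).
\]
By \eqref{eq:surjective}, this map of vector bundles on $X_R$ is surjective near $G$. So we may take the closure in the subbundle $\calN^\vee$ instead.

Choose a function $t$ on $C^\circ$ with distinct values and nonzero differential at the points of $G$. Let $p_D$ be the characteristic polynomial of $t$ on $\calO_D$. The map $D \mapsto p_D$, from $X$ to the affine space $\AAA^a$ of monic polynomials of degree $a$, is \'etale at $G$. For $D$ near $G$, the function $p_D(t)$ generates the ideal of $D$ along $D_0$, so multiplication by it identifies $\calN$ with the constant bundle $H^0(L|_{D_0})$. In this trivialization our section is
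\[
D \mapsto \bigl( v \mapsto \lambda(p_D(t) v) \bigr).
\]
This is an \emph{affine-linear} function of the coefficients of $p_D$, and it vanishes at $D_0$. The graph is therefore the \'etale pullback of an affine subspace of $\AAA^{2a}_{\Frac R}$ containing an $R$-point. The closure of such a subspace in $\AAA^{2a}_R$ is a translate of a direct summand of $R^{2a}$, so is smooth over $R$. Since closure commutes with \'etale pullback, the proof is complete.
\end{proof}

\section{Bounds on Betti numbers}

In this section we work over $\kbar$. For a complex $\calM$ on a projective variety, let $b(\calM)$ be the sum of the dimensions of its cohomology groups.

Let $P_i \subseteq \PP^n$ denote the generic linear subspace of codimension $i$, defined over an algebraic closure of the function field of the Grassmannian. The universal subspace is smooth over $\PP^n$. Hence $\calM \mapsto \calM|_{P_i}[-i]$ preserves perversity and commutes with duality and with nearby cycles (for the last, we also use invariance under change of trait \cite[Th.~finitude, 3.7]{sga}). For $\calM$ on $\PP^n$, put
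\[
\mu(\calM) = \max_i |\chi(P_i, \calM)|.
\]

\begin{lemma} \label{L:constituents}
Let $\calM, \calM'$ be perverse sheaves on $\PP^n$. If every simple constituent of $\calM'$ occurs in $\calM$ with at least the same multiplicity, then $b(\calM') \leq 16^{n+1} \mu(\calM)$.
\end{lemma}
\begin{proof}
By Artin vanishing, $H^j(\PP^n, \calM') \to H^j(P_1, \calM')$ is injective for $j<0$, and likewise for the dual of $\calM'$. Thus the groups with $j \neq 0$ have total dimension at most $2b(\calM'|_{P_1})$, and so
\[
b(\calM') \leq |\chi(\PP^n, \calM')| + 4 b(\calM'|_{P_1}).
\]
By induction, $b(\calM') \leq 4^{n+1} \mu(\calM')$.

Let $T_i \cong \GG_m^{n-i}$ be the complement of $n-i+1$ generic hyperplanes in $P_i$. A perverse sheaf on a torus has nonnegative Euler characteristic \cite[Corollaire~3.4.4]{gabber-loeser}, so by additivity $|\chi(T_i, \calM')| \leq |\chi(T_i, \calM)|$. By inclusion-exclusion, each $\chi(P_i, \cdot)$ is a signed sum of at most $2^{n+1}$ terms $\chi(T_j, \cdot)$, and vice versa. Hence $\mu(\calM') \leq 4^{n+1} \mu(\calM)$.
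\end{proof}

\begin{lemma} \label{L:generic}
Let $L'$ be a line bundle of degree $6g-1$, let $0 < d \leq 2g$, and let $W$ be a general subspace of $H^0(L')$ of dimension $w$, where $0 < w < 5g$. Then $Y(W,d)$ is smooth, and its Euler characteristic is at most $\exp(O(g))$ in absolute value.
\end{lemma}
\begin{proof}
Put $N = 5g-1 = \dim \PP(H^0(L'))$. Divisors of degree at most $4g$ impose independent conditions on $H^0(L')$. By Lemma~\ref{L:singular}, if $Y(W,d)$ is singular, then there are a divisor $G$ of some degree $a \in \{1,\dots,d\}$, a nonzero $\omega \in W$ vanishing on $2G$, and a nonzero functional $\lambda$ on $H^0(L'|_G)$ killing $W$. The triples $(G, [\lambda], [\omega])$ form a family of dimension
\[
a + (a-1) + (N-2a) = N-1.
\]
For each triple, the condition $\omega \in W \subseteq \ker \lambda$ has codimension $N$ in the Grassmannian. This proves smoothness.

Let $x, \theta$ be the usual divisor classes on $C^{(d)}$. For a line bundle of degree $\nu$, the Chern classes $c_i$ of the associated rank $d$ bundle on $C^{(d)}$ are given by
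\[
\Phi_\nu(t) = \sum_i c_i t^{d-i} = t^{\nu-g+1} (t-x)^{d+g-1-\nu} \exp\left(\frac{\theta}{t-x}\right).
\]
Taking the line bundle $K$ gives the cotangent bundle of $C^{(d)}$. By Poincar\'e's formula, for power series $A$ and $B$, the integral of $A(x) \exp(\theta B(x))$ is the coefficient of $x^d$ in $A(x)(1+xB(x))^g$. (For these facts see \cite[Chapters VII, VIII]{acgh}; they hold in characteristic $p$ by lifting.) With $h$ the hyperplane class on $\PP(W)$, we have
\[
\chi(Y(W,d)) = \int_{C^{(d)} \times \PP(W)} (-1)^d \Phi_{2g-2}(-1) \, (1+h)^w \, \frac{\Phi_{6g-1}(h)}{\Phi_{6g-1}(1+h)}.
\]
This is the coefficient of $x^d h^{w-1}$, expanding first in $x$, in
\begin{multline*}
(1+h)^w (1+x)^{d-g+1} \left( \frac{h}{1+h} \right)^{5g} \left( \frac{1+h-x}{h-x} \right)^{5g-d} \\
\times \left( 1 + \frac{x}{h-x} - \frac{x}{1+h-x} - \frac{x}{1+x} \right)^g.
\end{multline*}
Cauchy's formula on the circles $|x| = 1/6$, $|h| = 1/3$ bounds it by $\exp(O(g))$.
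\end{proof}

\begin{lemma} \label{L:betti}
Suppose that $\deg L \leq 4g$ and $d \leq 2g$. Then every perverse quotient $\calP$ of $\Lambda[n]$ on $Y = Y(V,d)$ satisfies $b(\calP) \leq \exp(O(g))$.
\end{lemma}
\begin{proof}
Let $\calM_Y$ be the pushforward of $\Lambda[n]$ along the finite map $Y \to \PP(V)$; the pushforward of $\calP$ is a quotient of it. Pick a point in the support of each simple constituent of $\calM_Y$. Choose a reduced divisor $B$ avoiding the zeros of these finitely many sections, such that $L' = L(B)$ has degree $6g-1$.

Regard $V$ as a subspace of $H^0(L')$, and let $Y_0$ and $\calM_0$ be the resulting analogues of $Y$ and $\calM_Y$. Over the open set of sections which do not vanish at any point of $B$, the scheme $Y$ is open and closed in $Y_0$. This open set meets the support of every constituent of $\calM_Y$, so each of them occurs in $\calM_0$ with at least the same multiplicity.

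Now move the inclusion $V \to H^0(L')$ along a general line in $\Hom(V, H^0(L'))$. This deforms $Y_0$ in a family whose total space is again a local complete intersection. Let $\calM$ be the pushforward to $\PP(V)$ of the nearby cycles of $\Lambda[n]$. Both the nearby and the vanishing cycles are perverse \cite[\S 4]{illusie}, so $\calM_0$ is a perverse subsheaf of $\calM$. By proper base change, $\chi(P_i, \calM) = \pm\chi(Y(W,d))$ for a general subspace $W \subset H^0(L')$ of dimension $n+1-i$. We conclude by Lemmas~\ref{L:constituents} and~\ref{L:generic}.
\end{proof}

\section{Counting points}

For the proofs of Theorem~\ref{T:main} and Theorem~\ref{T:complements}(a), we may assume that $g$ is large and that $m = s(E)$ satisfies $g \leq m \leq 2g$. We do so in this section and the next. After a twist, we have an exact sequence
\[
0 \to \calO \to E \to M \to 0, \qquad \deg M = m.
\]
Put $L = K \otimes M$ and $H = H^0(L)$. The sequence does not split, so by Serre duality its class is a nonzero functional on $H$; let $V$ be its kernel. For an effective divisor $D$, Serre duality also shows that
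\begin{equation} \label{eq:lift}
M(-D) \to M \text{ lifts to } E \quad \Longleftrightarrow \quad H^0(L(-D)) \subseteq V.
\end{equation}
Put
\[
d = m-1, \qquad Y^+ = Y(H,d), \qquad Y = Y(V,d), \qquad n = \dim Y = g+m-3.
\]
For $\deg D = d$ we have $\deg L(-D) = 2g-1$. Hence $Y^+$ is a $\PP^{g-1}$-bundle over $C^{(d)}$, of dimension $n+1$.

\begin{lemma} \label{L:count}
Every $k$-point of $Y$ is smooth, and
\[
q^{-n-1} \#Y^+(k) - q^{-n} \#Y(k) \geq \frac{q^{1-g}}{2d}.
\]
\end{lemma}
\begin{proof}
Let $D \in C^{(d)}(k)$. Then $M(-D)$ has degree $1$, so it cannot lift to $E$, as this would give $s(E) \leq m-2$. By \eqref{eq:lift}, $V$ cuts out a hyperplane in the fiber of $Y^+$ over $D$. It follows that $Y$ is a $\PP^{g-2}$-bundle over a neighborhood of $D$, which gives the first claim. It also follows that the displayed difference equals
\[
\#C^{(d)}(k) \cdot \frac{q^{-n-1}(q^g-1) - q^{-n}(q^{g-1}-1)}{q-1} = q^{-n-1} \#C^{(d)}(k).
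\]
Since $d \geq g-1$ and $g$ is large, the Weil bound gives $\#C^{(d)}(k) \geq \#C(\FF_{q^d})/d \geq q^d/(2d)$. Finally, $d - n - 1 = 1-g$.
\end{proof}

\begin{lemma} \label{L:criterion}
Let $j, z \geq 0$ be integers. Suppose that $\Lambda$ has weights $\geq -j$ on the complement of a closed subset of $Y$ of dimension at most $z$. Then
\[
m \leq g + j + z + O(1 + g/\log q).
\]
\end{lemma}
\begin{proof}
Let $\calP_0 \subseteq \Lambda[n]$ be the part of the weight filtration with weights $< n-j$, and put $\calP = \Lambda[n]/\calP_0$. The support of $\calP_0$ lies in the singular locus of $Y$ and has dimension at most $z$.

By Lemma~\ref{L:count}, the Verdier dual of $\calP$ equals $\Lambda[n](n)$ near every $k$-point. The trace formula for this dual therefore reads
\[
q^{-n} \#Y(k) = \sum_i (-1)^i \Trace(\Frob^{-1} \mid H^{i-n}(Y, \calP)).
\]
Similarly, by Poincar\'e duality,
\[
q^{-n-1} \#Y^+(k) = \sum_i (-1)^i \Trace(\Frob^{-1} \mid H^i(Y^+, \Lambda)).
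\]

The complement of $Y$ in $Y^+$ is smooth and affine, being finite over $\PP(H) \setminus \PP(V)$. Hence $H^i(Y^+, \Lambda) \cong H^i(Y, \Lambda)$ for $i < n$. The perverse sheaf $\calP_0$ has no cohomology in degrees below $-z$, so $H^i(Y,\Lambda) \cong H^{i-n}(Y, \calP)$ for $i < n-z-1$. The terms with $i < n-z-1$ in the two sums thus agree.

Since $Y$ is proper and $\calP$ has weights $\geq n-j$, the group $H^{i-n}(Y,\calP)$ has weights $\geq i-j$. The group $H^i(Y^+, \Lambda)$ is pure of weight $i$. So every eigenvalue in the remaining terms has absolute value at most $q^{-(n-z-1-j)/2}$. The number of these eigenvalues is at most $\exp(O(g))$, by Lemma~\ref{L:betti} and the known Betti numbers of $C^{(d)}$. Comparing with Lemma~\ref{L:count} yields
\[
q^{1-g} \leq \exp(O(g)) \, q^{-(n-z-1-j)/2}.
\]
Substituting $n = g+m-3$ gives the claim.
\end{proof}

\section{The singular locus}
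\label{sec:singular}

Let $y = (D,[\omega])$ be a singular point of $Y$ over $\kbar$, and put $G = G_y$. Since $H \to H^0(L|_G)$ is surjective, Lemma~\ref{L:singular} gives $H^0(L(-G)) \subseteq V$. By \eqref{eq:lift}, $M(-G)$ lifts to $E_{\kbar}$. The saturation of a lift is a line subbundle $N = M(-G_0)$, where $G = G_0 + B$ with $G_0, B$ effective. Put
\[
Q = M^{-1}(2G_0) \cong N^{-1} \otimes (E/N).
\]
Since $\omega$ vanishes on $2G$, we have
\begin{equation} \label{eq:higgs}
0 \neq \omega \in H^0(K \otimes Q^{-1}(-2B)).
\end{equation}
Since $V$ has codimension $1$ in $H$, we also have
\begin{equation} \label{eq:corank}
e(y) \leq 1 + h^1(L(-2G)) = 1 + h^0(Q(2B)).
\end{equation}

We can now prove Theorem~\ref{T:complements}(a). By \eqref{eq:higgs}, $\omega$ defines a nonzero map $E/N \to N \otimes K$, and hence a nonzero nilpotent map $E \to E \otimes K$. If $E$ is very stable, then $Y$ is therefore smooth, and Lemma~\ref{L:criterion} applies with $j = z = 0$.

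For general $E$, we use the following.

\begin{lemma} \label{L:dimension}
Suppose that $F$ is not exceptional, and put $j = \lfloor g/21 \rfloor + 3$. Then the singular points $y$ of $Y$ with $e(y) > j$ lie in a closed set of dimension at most $37g/42 + 4$.
\end{lemma}
\begin{proof}
Since $Y \to \PP(V)$ is finite, it suffices to bound the dimension of the set of $[\omega]$ which occur. We treat each value of $\delta_0 = \deg Q$ separately.

Because $s(E) > 0$, the bundle $E$ is semistable over $k$, and hence over $\kbar$; with \eqref{eq:higgs} this gives $0 \leq \delta_0 \leq 2g-2$. The line subbundles $N \subset E_{\kbar}$ of a given degree are parametrized by an open subscheme of a Quot scheme, whose tangent space at $N$ is $H^0(Q)$. Those with $h^0(Q) = r$ therefore form a family of dimension at most $r$. Note that the subbundle $N$ determines $G_0$.

Suppose first that $\delta_0 \leq g/3$. By \eqref{eq:corank} and Lemma~\ref{L:castelnuovo}(a), we have $\deg Q(2B) > g/3$. We may thus choose an effective $B' \leq B$ such that $\delta = \deg Q(2B')$ satisfies $g/3 - 2 < \delta \leq g/3$. By Clifford's theorem, $N$ depends on at most $\delta_0/2 + 1$ parameters, and $B'$ depends on $(\delta - \delta_0)/2$ parameters. Given these, $[\omega]$ lies in a projective space of dimension
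\[
h^1(Q(2B')) - 1 = h^0(Q(2B')) + g - 2 - \delta \leq g + g/21 - \delta,
\]
by Lemma~\ref{L:castelnuovo}(a) again. The total is at most
\[
g + g/21 + 1 - \delta/2 \leq 37g/42 + 2.
\]

Suppose next that $g/3 < \delta_0 \leq 2g-2-g/6$. Choosing $N$ and then $[\omega]$ involves at most $h^0(Q) + h^1(Q) - 1$ parameters. By Corollary~\ref{C:clifford}(a), this is at most $37g/42 + 2$.

Suppose finally that $\delta_0 > 2g-2-g/6$. Write $\divi \omega = 2G_0 + Z$, where $Z$ is effective of degree $2g-2-\delta_0 < g/6$. Since $N^{\otimes 2} \cong M \otimes K^{-1}(Z)$, the divisor $Z$ determines the isomorphism class of $N$ up to finitely many choices. The embedding of $N$ in $E$ is then a point of $\PP(H^0(E \otimes N^{-1}))$, where $E \otimes N^{-1}$ is semistable of degree $\delta_0$. These data determine $[\omega]$. By Corollary~\ref{C:clifford}(b), they involve at most
\[
g/6 + 7g/10 + 4 \leq 37g/42 + 4
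\]
parameters.
\end{proof}

To prove Theorem~\ref{T:main}, note that $\Lambda$ has weights $\geq -j$ near every smooth point of $Y$, and by Theorem~\ref{T:weights} near every point with $e(y) \leq j$. Lemmas~\ref{L:criterion} and~\ref{L:dimension} therefore give
\[
s(E) \leq g + \frac{g}{21} + \frac{37g}{42} + O\left(1 + \frac{g}{\log q}\right) = \frac{27}{14} g + O\left(1 + \frac{g}{\log q}\right),
\]
as desired.

\section{Relative class groups and lower bounds}
\label{sec:class groups}

It remains to prove Corollary~\ref{C:class groups} and parts (b) and (c) of Theorem~\ref{T:complements}. The corollary follows from Theorem~\ref{T:main} and the next lemma.

\begin{lemma} \label{L:pushforward}
Let $F'/F$ be a separable quadratic extension whose discriminant has degree $2\delta$. Then every element of its relative class group is represented by an effective divisor whose norm has degree at most $\delta + s_F$.
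\end{lemma}
\begin{proof}
Let $\pi: C' \to C$ be the corresponding cover, with degrees on $C'$ measured over $k$. For a line bundle $A$ on $C'$, the bundle $E = \pi_* A$ has rank $2$ and degree $\deg A - \delta$. A line subbundle $N \subset E$ realizing $s(E)$ gives a nonzero section of $A \otimes \pi^* N^{-1}$. The divisor of this section has degree $\deg A - 2 \deg N = \delta + s(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:complements}(b)]
Fix $M$ of degree $2g$, with $g > 0$. There are $q^{3g-1}$ extensions $E$ of $M$ by $\calO$. Every line subbundle of $E$ other than $\calO$ is a lift of some $M(-D)$, and contributes $2\deg D - 2g$ to the minimum defining $s(E)$. By Serre duality as in \eqref{eq:lift}, a given $M(-D)$ lifts for at most $q^{\deg D}$ extensions. By the Weil bound, there are at most $\exp(O(g)) q^d$ effective divisors of degree $d$. Hence if $\exp(O(g)) q^{2d} < q^{3g-1}$, some extension admits no lift with $\deg D \leq d$. This gives the claim.
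\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:complements}(c)]
Let $F' = F \cdot \FF_{q^2}$, let $\sigma$ generate its Galois group over $F$, and let $\iota$ be the hyperelliptic involution. In this proof, degrees on $F'$ are measured over $\FF_{q^2}$. Apply the Weil bound to the quadratic twist of $C$, whose function field is the fixed field of $\sigma\iota$. It gives an odd $t = O(\log g)$ and places $P_1, P_2$ of $F'$ of degree $t$ such that
\[
\sigma P_i = \iota P_i \neq P_i, \qquad P_2 \notin \{P_1, \iota P_1\}.
\]
The class of $P_1 - P_2$ is killed by $1+\sigma$. By Lang's theorem, it equals $(1-\sigma)A$ for some divisor class $A$.

Suppose that an effective divisor $D$ represents $A$ in the relative class group. Then $D - \sigma D - P_1 + P_2$ is the divisor of a function of degree at most $\deg D + t$. If $\deg D + t \leq g$, then by the Castelnuovo--Severi inequality this function is fixed by $\iota$. But its orders at $P_1$ and $\iota P_1$ are $a-1$ and $-a$, where $a$ is the multiplicity of $D - \sigma D$ at $P_1$, and these cannot be equal. Hence the norm of $D$ has degree greater than $2(g-t)$. By Lemma~\ref{L:pushforward} with $\delta = 0$, we get $s_F > 2g - 2t$.
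\end{proof}

\begin{remark}
Theorem~\ref{T:main} also improves the Sturm bound for everywhere unramified cusp forms on $\mathrm{PGL}_2$ over $F$. The value of such a form on an extension of $M$ by $\calO$ is a linear combination of its Whittaker coefficients at divisors in $|K \otimes M|$. The form is therefore determined by its coefficients at effective divisors of degree at most $2g-2+s_F$. For nonexceptional $F$, this replaces the bound $4g-2$ by $(55/14 + c/\log q)g + c$.
\end{remark}

\end{document}
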